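\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\sG}{{\mathsf G}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title[Rationality of homogeneous spaces]{Rationality of homogeneous spaces of small dimension or complexity}
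\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a homogeneous space of a connected linear algebraic group is rational if its dimension is at most $11$ or its complexity is at most $3$, and that both bounds are sharp.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}
Let $G$ be a connected linear algebraic group over an algebraically closed field $k$ of characteristic zero and $H$ a closed subgroup, not necessarily connected. The homogeneous space
$$
X=G/H
$$
is unirational, and it is an old problem to decide when it is rational (see \cite{CZ} for the history). For $G=\SL_n$ and $H$ finite, $X$ is stably birational to a linear quotient by $H$. So the counterexamples to Noether's problem of Saltman \cite{saltman} and Bogomolov \cite{Bog} give nonrational homogeneous spaces, cf.\ \cite{popovFML}.

The size of $X$ may be measured by its dimension or by its \emph{complexity}
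$$
c(X)=\trdeg k(X)^B,
$$
where $B\subset G$ is a Borel subgroup. Rationality has been known in the following ranges.
\begin{itemize}
\item[(1)] If $c(X)\le 2$ then $X$ is rational, by theorems of Rosenlicht, L\"uroth, and Castelnuovo.
\item[(2)] If $\dim(X)\le 5$ then $X$ is rational, by a theorem of Chin and Zhang \cite{CZ}.
\item[(3)] If $H$ is connected, the same holds for $\dim(X)\le 10$ \cite{CZ}.
\end{itemize}
We determine the least dimension and the least complexity of a nonrational homogeneous space.

\begin{theo}
\label{thm.main}
Let $X=G/H$ be as above.
\begin{itemize}
\item[(i)] If $\dim(X)\le 11$ or $c(X)\le 3$, then $X$ is rational.
\item[(ii)] If $\dim(X)=12$ and $X$ is not rational, then $G$ acts on $X$ through a group isogenous to $\SL_2^4$, with finite stabilizers.
\item[(iii)] There is a subgroup $H\cong(\Z/2\Z)^4$ of $G=\PGL_2^4$ with
$$
\Br_{\mathrm{nr}}(k(X))\cong (\Z/2\Z)^2.
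$$
This $X$ has dimension $12$ and complexity $4$, and is not stably rational.
\end{itemize}
\end{theo}

In particular, $X$ is rational whenever $H$ is connected and $\dim(X)\le 12$.

We fix notation in Section \ref{sect:gen}. In Section \ref{sect:red} we reduce to the case that $H$ has neither a fixed point nor a dense orbit on any flag variety of $G$; the complexity then bounds the rank of $G$. The remaining cases require the rationality of certain threefold quotients by finite groups (of $\PP^1$-bundles in Section \ref{sect:bundles}, of $\PP^3$ in Section \ref{sect:SO5}). We treat complexity $3$ in Section \ref{sect:three} and complete the proof in Section \ref{sect:twelve}.

\section{Generalities}
\label{sect:gen}
By the Lefschetz principle we may suppose $k=\mathbb C$. We write $\sim$ for birational equivalence and $H^\circ$ for the identity component of $H$. When $H$ acts on an irreducible variety $V$, we let $V/H$ denote any model of $k(V)^H$. Unirational varieties of dimension at most $2$ are rational; we use this without comment.

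\subsection*{Quotients}
We need three standard facts.
\begin{itemize}
\item If a connected solvable group $R$ acts rationally on $V$, then
\begin{equation}
\label{eqn.solvable}
V\sim V/R\times \PP^n
\end{equation}
for some $n\ge 0$; see \cite{popovsplit}, \cite[Sect.\ 2]{CZ}.
\item If $H$ acts generically freely on $V$ and $E$ is an $H$-linearized vector bundle of rank $n+1$, then $\PP(E)/H\sim V/H\times\PP^n$. This is the No-Name Lemma \cite[Sect.\ 3]{CTS}.
\item If a \emph{special} group $M$ acts generically freely on $V$, then $V$ is $M$-equivariantly birational to $V/M\times M$; see \cite[Sect.\ 2, 3]{CZ}. Unipotent groups, $\SL_n$, $\Sp_{2n}$, and extensions of these are special.
\end{itemize}

\subsection*{Complexity}
Let $\cB=G/B$. The variety
$$
Z=\cB/H\sim X/B
$$
is unirational of dimension $c(X)$, and by \eqref{eqn.solvable},
\begin{equation}
\label{eqn.XZ}
X\sim Z\times \PP^{\dim(X)-c(X)}.
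\end{equation}
Note that $Z$ depends only on the image of $H$ in $\Aut(\cB)$. For reductive $G$, Vinberg \cite{vinberg} has shown that every irreducible $B$-stable subvariety $Y\subset X$ satisfies
\begin{equation}
\label{eqn.vinberg}
\trdeg k(Y)^B\le c(X).
\end{equation}

\subsection*{Surfaces}

\begin{lemm}
\label{lem.surface}
Let $Y$ be a smooth projective geometrically rational surface over $k(t)$. If $K_Y^2\ge 5$, or if $K_Y^2=4$ and $\Pic(Y)$ has rank at least $3$, then $Y$ is rational over $k(t)$.
\end{lemm}

\begin{proof}
Minimal surfaces have Picard rank at most $2$ \cite{isk79}, so in both cases $Y$ has a minimal model with $K^2\ge 5$. This has a rational point \cite{GHS}, hence is rational \cite[Sect.\ 4]{isk96}.
\end{proof}

\subsection*{Brauer groups}
For a function field $K$ over $k$, the group $\Br_{\mathrm{nr}}(K)$ consists of the classes in $\Br(K)$ whose residue $\partial_\nu$ vanishes for every divisorial valuation $\nu$. It does not change under purely transcendental extensions.

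Let a finite group $\Gamma$ act faithfully on a smooth projective rational variety $V$, and put $K=k(V)^\Gamma$. We use the following facts about the quotient stack $[V/\Gamma]$, from Kresch and Tschinkel \cite[Sect.\ 2, 4]{KT}. There is an exact sequence
\begin{equation}
\label{eqn.leray}
\Pic(V)^\Gamma\to \rH^2(\Gamma,k^\times)\to \Br([V/\Gamma])\to \rH^1(\Gamma,\Pic(V)),
\end{equation}
and
$$
\Br_{\mathrm{nr}}(K)\subset \Br([V/\Gamma])\subset \Br(K).
$$
If a prime divisor of $V$ has inertia group of order $e$ and lies over the valuation $\nu$ of $K$, then
\begin{equation}
\label{eqn.residue}
e\,\partial_\nu(\alpha)=0\qquad\text{for all } \alpha\in\Br([V/\Gamma]).
\end{equation}
We also use Bogomolov's criterion \cite{Bog}, \cite[Thm.\ 6.1]{CTS}: a class in $\Br(K)$ is unramified, provided its image in $\Br(k(V)^A)$ is unramified for every abelian subgroup $A\subset\Gamma$ with at most two generators.

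Finally, let $\alpha$ be a $2$-torsion class in the Brauer group of the function field of a smooth surface. Its nontrivial residues determine double covers of the normalizations of finitely many curves, whose union $\Delta$ is the \emph{ramification curve}. By the \emph{reciprocity law} \cite[Sect.\ 3]{AM}, over each point of the surface there is an even number of branch points of these covers.

\section{Reduced homogeneous spaces}
\label{sect:red}
We call $X=G/H$ \emph{reduced} if
\begin{itemize}
\item[(R1)] $G$ is semisimple and simply connected and acts with finite kernel,
\item[(R2)] $H$ is not contained in a proper parabolic subgroup of $G$,
\item[(R3)] $H$ has no dense orbit on $G/P$, for any proper parabolic subgroup $P$ of $G$.
\end{itemize}
The reductions to (R1) and (R2) in the next proof appear in \cite{CZ}.

\begin{lemm}
\label{lem.reduction}
For every homogeneous space $X$ we have $X\sim X'\times \PP^n$, with $X'$ reduced and $c(X')\le c(X)$. We may take $n>0$, unless the image of $G$ in $\Aut(X)$ is semisimple and $X$ is reduced for its simply connected cover.
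\end{lemm}

\begin{proof}
We use induction on $\dim(X)$. If the radical $R$ of $G$ acts nontrivially, then by \eqref{eqn.solvable} we have $X\sim G/RH\times \PP^n$ with $n>0$, and $c(G/RH)=c(X)$ since $R\subset B$. So we may suppose (R1).

If $H$ lies in a proper parabolic subgroup $P$, then $X\to G/P$ is Zariski locally trivial with fiber $P/H$. The base is rational, and $c(P/H)\le c(X)$ by \eqref{eqn.vinberg}.

If $H$ has a dense orbit on $G/P$, then $P$ has a dense orbit on $X$. This is a homogeneous space for $P$ of complexity $c(X)$. By (R1) the radical of $P$ acts on it nontrivially, and we are back in the first case.
\end{proof}

\begin{lemm}
\label{lem.reduced}
Let $X=G/H$ be reduced, of complexity $c$, and let $r$ be the rank of $G$. Then $H^\circ$ is reductive,
\begin{equation}
\label{eqn.dim}
\dim(X)=\dim(B)+c,\qquad \dim(H)=\dim(\cB)-c,
\end{equation}
and for every maximal parabolic subgroup $P$ we have
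\begin{equation}
\label{eqn.rank}
1\le \trdeg k(G/P)^H\le c-r+1.
\end{equation}
In particular, $r\le c$. The projection of $H$ to any factor $\SL_2$ of $G$ is finite.
\end{lemm}

\begin{proof}
By (R2) and the Borel--Tits theorem, $H^\circ$ is reductive. The character group of $H$ is finite. Otherwise $H$ would centralize a nontrivial one-parameter subgroup of the center of $H^\circ$, contrary to (R2).

Let $P_1,\dots,P_r$ be the maximal parabolic subgroups containing $B$. By (R3) there are nonconstant functions $\phi_i\in k(G/P_i)^H$. The divisor of zeros of $\phi_i$, pulled back to $G$, is defined by a function that is semi-invariant for $H\times P_i$. A power of it is $H$-invariant. So $k[X]$ contains a $B$-eigenfunction $f_i$ whose weight is a positive multiple of the $i$th fundamental weight.

We argue as for the local structure theorem \cite{BLV}. The weight $\lambda$ of $f=f_1\cdots f_r$ is regular. Let $x\in X$ with $f(x)\ne0$. The linear form
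$$
\xi\mapsto (\xi f)(x)/f(x)
$$
on the Lie algebra of $G$ is fixed by the stabilizer $B_x$ and restricts to $\lambda$ on the Lie algebra of $B$. Under the Killing form it therefore corresponds to a regular semisimple element. So $B_x$ lies in a torus and injects into $B/[B,B]$. The weights of the $f_i$ are trivial on $B_x$, hence $B_x$ is finite. This gives \eqref{eqn.dim}.

The $j$th simple root determines a $\PP^1$-fibration of $\cB$. Functions pulled back from $G/P_i$ are constant on its fibers when $i\ne j$. The function $\phi_j$ is not, since a function that is constant on the fibers of all $r$ fibrations is constant. By taking differentials we see that the $\phi_j$, for $j\ne i$, are algebraically independent over $k(G/P_i)^H$. This gives \eqref{eqn.rank}.

The last assertion holds by (R3), since an infinite algebraic subgroup of $\SL_2$ has a dense orbit on $\PP^1$.
\end{proof}

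Lemma \ref{lem.reduced} leaves the following possibilities for a reduced space with $c=3$:
\begin{equation}
\label{eqn.table3}
\begin{array}{c|cccccccccc}
G&\sA_2&\sA_1^3&\sB_2&\sA_1\sA_2&\sA_1\sB_2&\sG_2&\sA_3&\sA_1\sG_2&\sB_3&\sC_3\\ \hline
\dim(H)&0&0&1&1&2&3&3&4&6&6\\
\dim(X)&8&9&9&10&11&11&12&13&15&15
\end{array}
\end{equation}
If $c\ge 4$ and $\dim(X)\le 12$, then $\dim(B)\le 8$ and $c\le\dim(\cB)$. This forces $c=4$, with the possibilities:
\begin{equation}
\label{eqn.table4}
\begin{array}{c|ccccc}
G&\sB_2&\sA_1\sA_2&\sA_1\sB_2&\sG_2&\sA_1^4\\ \hline
\dim(H)&0&0&1&2&0\\
\dim(X)&10&11&12&12&12
\end{array}
\end{equation}
We see already that homogeneous spaces of dimension at most $7$ are rational.

\section{Bundles over toric surfaces}
\label{sect:bundles}

\begin{prop}
\label{prop.bundle}
Let $S$ be a smooth projective toric surface and $V\to S$ a smooth projective morphism with fibers $\PP^1$. Let a finite group $\Gamma$ act compatibly on $V$ and $S$. Then $V/\Gamma$ is rational.
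\end{prop}

The action is not required to respect the toric structure. The quotient of $V$ by the kernel of the action on $S$ is again smooth over $S$ with fibers $\PP^1$. So we suppose that $\Gamma$ acts faithfully on $S$. Then $k(V)^\Gamma$ is the function field of a conic over $K=k(S)^\Gamma$, with $2$-torsion class
$$
\alpha\in \Br([S/\Gamma])\subset \Br(K).
$$

\begin{lemm}
\label{lem.residues}
Let $\nu$ be a divisorial valuation of $K$ with $\partial_\nu(\alpha)\ne 0$. Then the ramification index of $k(S)/K$ over $\nu$ is even, and $\partial_\nu(\alpha)$ defines a double cover of $\PP^1$ with exactly two branch points.
\end{lemm}

\begin{proof}
We take an equivariant sequence of blow-ups $S'\to S$ with a curve $D\subset S'$ over $\nu$. By \eqref{eqn.residue}, applied to $S'$, the inertia group $I$ of $D$ has even order. As a component of the fixed locus of $I$, the curve $D$ is smooth.

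It is also rational. This is clear if $D$ is exceptional over $S$. Otherwise, we use that an automorphism of $S$ of finite order normalizes a maximal torus of $\Aut(S)$. For the corresponding toric structure, its fixed curves are boundary components or closures of translates of subtori.

The group $I$ acts freely on $U\setminus D$ for a suitable invariant neighborhood $U$ of $D$. The surface $U/I$ is smooth, and the image of $\alpha$ in $\Br(k(S)^I)$ is unramified on it away from $D$. Since $k(S)^I/K$ is unramified at $D$, the residue along $D$ is the image of $\partial_\nu(\alpha)$ in $\rH^1(k(D),\Z/2\Z)$. By reciprocity this has no branch points, so it vanishes. Thus $D\cong\PP^1$ dominates the double cover defined by $\partial_\nu(\alpha)$, and the lemma follows.
\end{proof}

\begin{lemm}
\label{lem.notnef}
Let $W$ be a smooth projective model of $K$ on which the ramification curve $\Delta$ of $\alpha$ has at most nodes. Then $K_W+\frac12\Delta$ is not nef.
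\end{lemm}

\begin{proof}
We take a smooth projective model $S'$ of $k(S)$ with a morphism $\pi\colon S'\to W$. Let $D\subset S'$ be a prime divisor, lying over $\nu$ with ramification index $e$. The coefficient of $D$ in
$$
K_{S'}-\pi^*\big(K_W+\tfrac12\Delta\big)
$$
is $ea-1$, where $a$ is the log discrepancy of $(W,\frac12\Delta)$ at $\nu$. If $\nu$ corresponds to a component of $\Delta$, then $a=\frac12$, and $e\ge2$ by Lemma \ref{lem.residues}. Otherwise $a\ge 1$, because $\frac12\Delta$ has multiplicity at most $1$ at every point. So the displayed divisor is effective. Since $S'$ is rational, $K_{S'}$ is not pseudo-effective, and the result follows.
\end{proof}

We now run the minimal model program on the base. This is a standard technique for conic bundles, going back to Iskovskikh; see \cite{prokconic}.

\begin{proof}[Proof of Proposition \ref{prop.bundle}]
Among the models in Lemma \ref{lem.notnef}, we take $W$ of least Picard rank. By the cone theorem there is an irreducible curve $E$, spanning an extremal ray, with
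$$
(2K_W+\Delta)\cdot E<0.
$$

Suppose $E^2<0$. If $E\not\subset\Delta$, then $E$ is a $(-1)$-curve with $\Delta\cdot E\le 1$. If $E\subset \Delta$, then
$$
(K_W+\Delta)\cdot E=2p_a(E)-2+E\cdot(\Delta-E)\ge 0,
$$
since by reciprocity the two branch points on $E$ lie over nodes of $\Delta$. So $E$ is a $(-1)$-curve, meeting $\Delta-E$ transversally in two points. In both cases, after contracting $E$ the ramification curve still has at most nodes. This contradicts the choice of $W$.

Hence, either $W$ is ruled over $\PP^1$, with $\Delta$ of degree at most $3$ on the fibers, or $W=\PP^2$ and $\deg(\Delta)\le 5$. In the second case we choose a point $x$, which is
\begin{itemize}
\item not on $\Delta$, if $\deg(\Delta)\le 3$,
\item a smooth point of $\Delta$, if $\deg(\Delta)=4$,
\item a node of $\Delta$ with no branch point over it, if $\deg(\Delta)=5$.
\end{itemize}
The last choice is possible. Indeed, a nodal quintic with $m$ components, all rational, has $m+5$ nodes, and by Lemma \ref{lem.residues} and reciprocity the branch points lie in pairs over just $m$ of them. On the blow-up of $x$ the exceptional curve has trivial residue, by reciprocity. So we again obtain a ruled surface with ramification curve of degree at most $3$ on the fibers.

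Thus $k(V)^\Gamma$ is the function field of a conic bundle $Y\to\PP^1_{k(t)}$ with at most three singular geometric fibers. We have $K_Y^2\ge 5$, and Lemma \ref{lem.surface} applies.
\end{proof}

\section{Finite subgroups of $\SO_5$}
\label{sect:SO5}
The group $\SO_5=\Sp_4/\{\pm1\}$ acts on a smooth quadric threefold $Q$ and on the variety $\PP^3$ of lines in $Q$. For many finite groups, the rationality of the quotient of $\PP^3$ is due to Prokhorov \cite{prok}. We give a complete proof of what we need.

\begin{prop}
\label{prop.SO5}
For every finite subgroup $\Gamma\subset\SO_5$ the variety $\PP^3/\Gamma\times \PP^3$ is rational.
\end{prop}

By \cite[Cor.\ 2]{MZ}, up to conjugation one of the following holds:
\begin{itemize}
\item $\Gamma$ is contained in $\mathrm O_4\times \mathrm O_1$ or $\mathrm O_3\times \mathrm O_2$,
\item $\Gamma$ is contained in the monomial group $(\Z/2\Z)^4\rtimes\fS_5$,
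\item $\Gamma$ is isomorphic to $\fA_5$, $\fS_5$, $\fA_6$, or $\fS_6$.
\end{itemize}
We treat these in turn.

\subsection*{Reducible groups}
Here $\Gamma$ preserves a smooth hyperplane section of $Q$, or a pair of points of $Q$ not joined by a line in $Q$. The two rulings, respectively the lines through the two points, form an invariant pair of skew lines in $\PP^3$. Their blow-up is a $\PP^1$-bundle over $\PP^1\times\PP^1$, so $\PP^3/\Gamma$ is rational by Proposition \ref{prop.bundle}.

From now on we suppose that $\Gamma$ acts irreducibly on $k^5$.

\subsection*{Monomial groups}
The image $\overline\Gamma$ in $\fS_5$ is transitive. An element of order $5$ acts irreducibly on the diagonal subgroup $N=(\Z/2\Z)^4$, so $\Gamma\cap N$ is trivial or equal to $N$. If it is trivial, then by irreducibility $\Gamma$ is $\fA_5$ or $\fS_5$, treated below.

Suppose $N\subset \Gamma$. A general line $L$ in $Q=\{\sum x_i^2=0\}$ meets the coordinate hyperplanes in distinct points $p_1,\dots,p_5$. The $N$-orbit of $L$ is determined by $(L,p_1,\dots,p_5)\in \mathcal M_{0,5}$ together with the relation $\sum x_i^2|_L=0$, which is a point of the projectivized kernel of
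$$
\bigoplus_{i=1}^5\rH^0(L,T_L(-2p_i))\to \rH^0(L,T_L).
$$
This identifies $\PP^3/N$ birationally with the projectivization of an $\fS_5$-linearized bundle of rank $2$ on $\mathcal M_{0,5}$. By the No-Name Lemma, $\PP^3/\Gamma\sim \mathcal M_{0,5}/\overline\Gamma\times\PP^1$ is rational.

\subsection*{The groups $\fA_5$ and $\fS_5$}
The sum of the standard four-dimensional representation and the sign character gives a second, reducible embedding of $\Gamma$ in $\SO_5$. Let $P$ and $P'$ denote $\PP^3$ with the given and the second action. In both embeddings a double transposition has $(-1)$-eigenspace of dimension $2$, so the pre-image of $\fA_5$ in $\Sp_4$ is the binary icosahedral group. Hence both actions have the nontrivial class in $\rH^2(\Gamma,k^\times)\cong\Z/2\Z$. Over either factor, $P\times P'$ is then the projectivization of a $\Gamma$-linearized bundle. So
$$
P/\Gamma\times\PP^3\sim P'/\Gamma\times \PP^3,
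$$
and this is rational by the reducible case.

\subsection*{The groups $\fA_6$ and $\fS_6$}
Up to an automorphism of $\Gamma$, the action is by permutation of coordinates on
$$
Q=\Big\{\sum x_i=\sum x_i^2=0\Big\}\subset \PP^5.
$$
An odd permutation $g$ is represented in $\SO_5$ by $-g$. An element of $\SO_5$ with eigenvalues $1,u^{\pm1},v^{\pm1}$ has a lift to $\Sp_4$ with eigenvalues $u^{\pm1/2}v^{\pm1/2}$. This gives the following table, where $\omega$ is a primitive cube root of unity; the last column is explained below.
$$
\begin{array}{c|c|c|c|c}
\text{cycle type}&\text{number}&\text{eigenvalues of a lift}&\text{trace on }\Sym^8&\chi(F^g)\\ \hline
1&1&1,1,1,1&165&304\\
(2,2)&45&i,i,-i,-i&5&16\\
(3)&40&\omega,\omega,\omega^2,\omega^2&3&4\\
(3,3)&40&1,1,\omega,\omega^2&3&10\\
(4,2)&90&\text{primitive $8$th roots}&1&0\\
(5)&144&\text{primitive $5$th roots}&0&4\\ \hline
(2)&15&1,1,-1,-1&5&\\
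(2,2,2)&15&i,i,-i,-i&5&\\
(4)&90&\text{primitive $8$th roots}&1&\\
(3,2)&120&\pm\omega,\pm\omega^2&-1&\\
(6)&120&\pm i,e^{\pm\pi i/6}&-1&
\end{array}
$$
The average of the traces is $2$ over the even permutations and $0$ over the odd ones. So the $\fA_6$-invariant octic forms define a pencil, on which $\fS_6/\fA_6$ acts nontrivially.

The general member of the pencil is smooth. Indeed, under $\PGL_4\cong\mathrm{PSO}_6$ the diagonal matrices correspond to the image of the Heisenberg group, so this is normalized by $\fA_6$. The normalizer preserves Maschke's octic
$$
\sum z_i^8+14\sum_{i<j}z_i^4z_j^4+168z_0^2z_1^2z_2^2z_3^2=0,
$$
which is a smooth surface; see \cite{BvG}.

The rulings of the six smooth quadric surfaces $Q\cap\{x_i=0\}$ give twelve lines $\ell_i^\pm\subset\PP^3$ (cf.\ \cite{CS}). These are pairwise disjoint, since $Q\cap\{x_i=x_j=0\}$ is a smooth conic. They are permuted by $\fS_6$ and form two $\fA_6$-orbits. The stabilizer $\fA_5$ of each line acts on it faithfully, with orbits of length at least $12$. So the lines lie on every member of the pencil.

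\begin{lemm}
\label{lem.octic}
Let $F$ be a smooth member of the pencil, $\overline F$ the contraction of the twelve lines $\ell_i^\pm$, and $Y=\overline F/\fA_6$. Then $Y$ is a rational surface with Euler characteristic $\chi(Y)=4$. Its singularities are two points of type $\sA_1$ and one of type $\sA_2$.
\end{lemm}

\begin{proof}
Let $U_\lambda\subset k^4$ be an eigenspace of a lift of $g\in\fA_6$. If $\lambda^8\ne1$, then $\PP(U_\lambda)\subset F$. If $\lambda^8=1$, then at points of $U_\lambda$ the differential of the octic form vanishes on the other eigenspaces, so $F$ is transverse to $\PP(U_\lambda)$. This determines the fixed loci $F^g$, and the last column of the table. We obtain
$$
\chi(F/\fA_6)=\frac{304+45\cdot16+40\cdot4+40\cdot10+144\cdot4}{360}=6.
$$
Passing to $Y$ contracts two disjoint copies of $\PP^1$, so $\chi(Y)=4$.

A $3$-cycle fixes two lines in $F$ pointwise. The pointwise stabilizer of a curve in $F$ is cyclic, so we get $40$ distinct lines in this way. An $m$-canonical form on a resolution of $Y$ pulls back to a section of $\mathcal O_F(4m)$, vanishing to order at least $2m$ on each of them. Since $80m>32m$, the form is zero. As well, $F$ has no nonzero regular $1$-forms. By Castelnuovo's criterion, $Y$ is rational.

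Each $\ell_i^\pm$ has self-intersection $-6$ on $F$ and contracts to a singularity $k^2/\mu_6$, with scalar action. The image point on $Y$ is the quotient of $k^2$ by a subgroup of $\GL_2$, which is an extension of the icosahedral group by $\mu_6$. This subgroup is the product of $\mu_3$ and the binary icosahedral group, and is generated by reflections of order $3$. So the point is smooth.

Now let $x\in F$ be a point outside the twelve lines. Its stabilizer $A\subset \fA_6$ acts faithfully on the tangent plane. If $A$ is nontrivial, its order is even, or is $3$, $5$, or $9$.
\begin{itemize}
\item An involution in $A$ acts as $-1$, so it is unique and central. Its centralizer in $\fA_6$ is a $2$-group, and elements of order $4$ have no fixed points. Thus $|A|=2$. Of the $45\cdot16$ points of $F$ with stabilizer of order $2$, there are $12\cdot 30$ on the twelve lines. The other $360$ form two orbits, giving two singularities of type $\sA_1$.
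\item The $36\cdot 4=12\cdot12$ points with stabilizer of order $5$ all lie on the twelve lines.
\item If $A$ is generated by one or two $3$-cycles, then it is generated by reflections, and the image of $x$ is smooth.
\item Each of the $20$ subgroups generated by an element of type $(3,3)$ has ten fixed points. The Sylow $3$-subgroup containing it fixes exactly four of them, including those for the eigenvalues $\omega$ and $\omega^2$. At the other six the tangent eigenvalues are $\omega$, $\omega^2$. These $120$ points form one orbit, giving a singularity of type $\sA_2$.\qedhere
\end{itemize}
\end{proof}

We perform the construction of Lemma \ref{lem.octic} on the generic member of the pencil and take the minimal resolution. For $\Gamma=\fS_6$ we then pass to the quotient by $\fS_6/\fA_6$; this is Galois descent, as the action on the pencil is nontrivial. In both cases we obtain a smooth projective geometrically rational surface over a field $k(t)$, with function field $k(\PP^3)^\Gamma$. Its Euler characteristic is $4+2+2=8$, so $K^2=4$. An ample class, the sum of the curves over the $\sA_1$-points, and the sum of the curves over the $\sA_2$-point are independent in its Picard group. By Lemma \ref{lem.surface}, $\PP^3/\Gamma$ is rational. This completes the proof of Proposition \ref{prop.SO5}.

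\section{Complexity three}
\label{sect:three}

\begin{lemm}
\label{lem.symplectic}
Let $G$ be $\Sp_4$ or $\SL_2\times\Sp_4$, and suppose that $H^\circ$ is a nontrivial torus in $\Sp_4$. Then $G/H$ is rational.
\end{lemm}

\begin{proof}
Let $V$ be $k^4$, respectively $k^2\oplus k^4$. We check that $H$ acts generically freely on $V$. Its nontrivial elements are semisimple and symplectic, so their fixed subspaces have codimension at least $2$. This suffices when $\dim(H)=1$. When $\dim(H)=2$, the maximal torus $H^\circ$ acts generically freely on $k^4$, with invariants $x_1y_1$, $x_2y_2$ in symplectic coordinates. The Weyl group acts faithfully on these, by signed permutations. So $H/H^\circ$ acts faithfully on $k(V)^{H^\circ}$, as required.

The group $G$ has a dense orbit $G/M$ on $V$, where $M$ is an extension of $\SL_2$ by a unipotent group. Thus $M$ is special and acts generically freely on $G/H$, and
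$$
G/H\sim V/H\times M.
$$
By \eqref{eqn.solvable}, applied to the scalars, it is enough to show that $\PP^3/H$, respectively $(\PP^1\times\PP^3)/H$, is rational. This has dimension at most $2$, except in the second case with $\dim(H)=1$. There the weights of $H^\circ$ on $k^4$ occur in opposite pairs, so general orbits are closed, and $\PP^3/H^\circ$ is birational to the toric surface $\mathrm{Proj}(k[k^4]^{H^\circ})$. The group $H/H^\circ$ acts on its minimal resolution $S$, and we apply Proposition \ref{prop.bundle} to $\PP^1\times S$.
\end{proof}

\begin{theo}
\label{thm.three}
Every homogeneous space of complexity at most $3$ is rational.
\end{theo}

By Lemma \ref{lem.reduction} and \eqref{eqn.XZ} we may suppose that $X$ is reduced, of complexity $3$. We go through the list \eqref{eqn.table3}. When working with $Z=\cB/H$ we replace $H$ by its image in the adjoint group.

\subsection*{Type $\sA$}
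For $\sA_2$ the group $H$ is finite, and $\cB$ is the projectivized tangent bundle of $\PP^2$. So $Z\sim\PP^2/H\times\PP^1$ is rational. For $\sA_1^3$ we have $Z=(\PP^1)^3/H$, which is rational by Proposition \ref{prop.bundle}.

The case $\sA_1\sA_2$ does not occur. Here $H^\circ$ would be a one-dimensional torus in $\SL_3$. By (R2), $H$ would permute its weight spaces in $k^3$ transitively. Since $H$ acts on $H^\circ$ by $\pm1$, there would be two weight spaces, of equal dimension.

Neither does $\sA_3$ occur. By (R2), $H$ acts irreducibly on $k^4$. So $H^\circ$ is a maximal torus, or is $\SL_2$ acting on $\Sym^3(k^2)$ or $k^2\oplus k^2$. Each has a dense orbit on $\PP^3$, contrary to (R3).

\subsection*{Types $\sB_2$ and $\sA_1\sB_2$}
The group $H^\circ$ is reductive of dimension $1$ or $2$ and lies in $\Sp_4$. So Lemma \ref{lem.symplectic} applies.

\subsection*{Type $\sG_2$}
Here $H^\circ$ is of type $\sA_1$. The variety $\cB$ is the projectivization of a homogeneous bundle of rank $2$ on the quadric $Q^5\subset\PP^6$. It suffices to show that $H$ acts generically freely on $Q^5$, for then $Z\sim Q^5/H\times\PP^1$, with $Q^5/H$ a surface.

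By \eqref{eqn.rank}, $\trdeg k(Q^5)^H\le 2$. So the stabilizers are finite, of bounded order, on an open subset. The eigenvalues on $k^7$ of a nontrivial semisimple element are $1,a_1^{\pm1},a_2^{\pm1},a_3^{\pm1}$, with $a_1a_2a_3=1$. Each eigenspace has dimension at most $3$, or is nondegenerate of dimension $4$. So the fixed locus in $Q^5$ has dimension at most $2$. The elements of $H$ of given finite order form finitely many conjugacy classes, each of dimension at most $2$. Hence the points with nontrivial stabilizer are not dense.

\subsection*{Type $\sA_1\sG_2$}
The group $H^\circ\subset \sG_2$ is reductive of dimension $4$. So it contains a maximal torus, and its derived group is the $\SL_2$ of a root. The normalizer of this $\SL_2$ is
$$
M=(\SL_2\times\SL_2)/\{\pm1\}.
$$
As the centralizer of an involution, $M$ has a dense orbit $M/\Phi$ on the flag variety of $\sG_2$. Both have dimension $6$, so $\Phi$ is finite. Now $H^\circ\backslash M$ is the quotient of $\PGL_2$ by a maximal torus, i.e., the complement of the diagonal in $S=\PP^1\times\PP^1$. The group $\Phi$ acts diagonally, and $H/H^\circ$ acts by permuting the factors. So
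$$
Z\sim (\PP^1\times S)/(H/H^\circ\times\Phi)
$$
is rational, by Proposition \ref{prop.bundle}.

\subsection*{Type $\sC_3$}
A connected reductive group of dimension $6$ and rank at most $3$ is of type $\sA_1^2$. Suppose that $H$ acts irreducibly on $k^6$. By Clifford's theorem, the irreducible constituents for $H^\circ$ are conjugate and have equal multiplicities. If they are not faithful on the Lie algebra, there is one type for each factor, with isotypic components of dimension $3$. This is incompatible with the symplectic form. So $H^\circ$ is $\SL_2\times\SO_3$, acting on $k^2\otimes k^3$. This has a dense orbit on $\PP^5$, contrary to (R3).

Thus $H$ is reducible. By (R2) it preserves no nonzero isotropic subspace, so it lies in the special group $M=\Sp_4\times\SL_2$. Hence
$$
X\sim G/M\times M/H.
$$
The first factor is open in a Grassmannian. The second is a homogeneous space of dimension $7$, so it is rational.

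\subsection*{Type $\sB_3$}
Again $H^\circ$ is of type $\sA_1^2$. By \eqref{eqn.rank},
\begin{equation}
\label{eqn.one}
\trdeg k(Q^5)^{H^\circ}=1.
\end{equation}
We denote representations by their dimensions, with a prime for the second factor. Up to exchanging the factors, the orthogonal representation $k^7$ is one of
$$
(2\otimes 2')+1+1+1,\quad (2\otimes 2')+3',\quad 2+2+3',\quad 3+3'+1.
$$
In the first case there are two independent invariant functions on $Q^5$. In the next two, the first factor acts transitively on the nonzero level sets of the quadratic form in the four-dimensional summand, and the second does so in $3'$. So there is a dense orbit on $Q^5$. By \eqref{eqn.one} we are in the last case:
$$
k^7=V_0\oplus V_1\oplus V_2,\qquad \dim(V_0)=1,\qquad H^\circ=\SO(V_1)\times\SO(V_2).
$$

We choose unit vectors $e_j\in V_j$, with span $L$, and let $C$ be the conic $Q^5\cap\PP(L)$. Let $H'\subset H$ be the stabilizer of $L$. As $H$ permutes the $V_j$, a general $H$-orbit in $Q^5$ meets $C$ in exactly one $H'$-orbit. Thus $Z\sim \cB_C/H'$, where $\cB_C\subset\cB$ is the pre-image of $C$. The fiber over $\ell\in C$ is the variety of isotropic flags in
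$$
\ell^\perp/\ell= L^\perp\oplus(\ell^\perp\cap L)/\ell\cong L^\perp\oplus\det(L).
$$
The last isomorphism is canonical, so $\cB_C$ is $H'$-equivariantly the product of $C$ and the flag variety of $\SO_5$. The action is through a subgroup of $\PGL_2\times\SO_5$, whose identity component is a maximal torus of $\SO_5$. By Lemma \ref{lem.symplectic} and \eqref{eqn.XZ}, $Z\times\PP^8$ is rational. Hence so is $X\sim Z\times\PP^{12}$.

This completes the proof of Theorem \ref{thm.three}.

\section{Dimension at most twelve}
\label{sect:twelve}

\subsection*{Rational cases}
We need one more case.

\begin{lemm}
\label{lem.G2torus}
Let $G$ be of type $\sG_2$ and $H^\circ=T$ a maximal torus. Then $G/H$ is rational.
\end{lemm}

\begin{proof}
In coordinates adapted to $T$, the quadric $Q^5$ has an $H$-invariant affine chart $\sum_{i=1}^3x_iy_i=1$, where the weights of the $x_i$ have sum zero. The field $k(Q^5)^T$ is generated by $u_i=x_iy_i$, $p=x_1x_2x_3$, and $q=y_1y_2y_3$, with relations
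$$
u_1+u_2+u_3=1,\qquad pq=u_1u_2u_3.
$$
The Weyl group is $\fS_3\times\{\pm1\}$. The factor $\fS_3$ permutes the $u_i$ and rescales $p$ and $q$, while $-1$ fixes the $u_i$ and exchanges $p$ and $q$ up to scalars. This action is faithful, so $H$ acts generically freely on $Q^5$, and $Z\sim Q^5/H\times \PP^1$. We show that $Q^5/H$ is rational. Let $\Gamma=H/T$.

If $\Gamma\subset\fS_3$, then its action on $k(u_1,u_2,p)$ commutes with the scaling of $p$, and \eqref{eqn.solvable} reduces us to a surface. If $-1\in\Gamma$, sending $p$ to $\lambda q$, then the invariant field of $-1$ is $k(u_1,u_2,p+\lambda q)$, and the same argument applies.

Otherwise, $\Gamma$ acts on the $u_i$ faithfully, as $\fS_2$ or $\fS_3$. Its even elements fix $p$ and $q$, and its odd elements exchange $p$ and $\lambda q$, for some $\lambda\in k^\times$. Let $\delta$ be the product of the differences of the permuted variables. The invariant field is generated over $k(u_1,u_2)^\Gamma$ by $s=p+\lambda q$ and $v=(p-\lambda q)/\delta$, with
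$$
s^2-\delta^2v^2=4\lambda u_1u_2u_3.
$$
For $\fS_2$, in the coordinates $u_1+u_2$ and $u_1u_2$, this equation is linear in $u_1u_2$. For $\fS_3$ we use the elementary symmetric functions $\sigma_2$, $\sigma_3$. Then $\delta^2=0$ is a cuspidal cubic. On the generic line through the cusp, $\delta^2$ is a square times a linear function, and $u_1u_2u_3=\sigma_3$ is linear. We get a conic bundle over $\PP^1_{k(t)}$ with at most three singular geometric fibers, and conclude by Lemma \ref{lem.surface}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}, \emph{(i)} and \emph{(ii)}]
By Lemma \ref{lem.reduction} and Theorem \ref{thm.three}, it suffices to show that $X$ is rational in the first four cases of \eqref{eqn.table4}.

For $\sB_2$, the variety $\cB$ is the projectivization of the contact distribution on $\PP^3$. By the No-Name Lemma and \eqref{eqn.XZ} we have $X\sim\PP^3/H\times\PP^7$, which is rational by Proposition \ref{prop.SO5}. For $\sA_1\sA_2$ we have, similarly, $Z\sim(\PP^1\times\PP^2)/H\times\PP^1$, which is rational by Proposition \ref{prop.bundle}. The cases $\sA_1\sB_2$ and $\sG_2$ are covered by Lemmas \ref{lem.symplectic} and \ref{lem.G2torus}.
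\end{proof}

\subsection*{A nonrational homogeneous space}
The example follows the method of Saltman \cite{saltman} and Bogomolov \cite[Sect.\ 5]{Bog}: classes in $\rH^2$ of an elementary abelian group become unramified once suitable other classes are killed. The point is that four conics suffice.

\begin{proof}[Proof of Theorem \ref{thm.main}, \emph{(iii)}]
Let $H=\F_4^2$, and let
$$
l_1,\dots,l_4\colon H\to \F_4
$$
be pairwise nonproportional $\F_4$-linear forms. We identify the additive group of $\F_4$ with a Klein $4$-group in $\PGL_2$. Then $(l_1,\dots,l_4)$ embeds $H$ in $G=\PGL_2^4$. With $V=\cB=(\PP^1)^4$ we have $X\sim V/H\times\PP^8$.

The action on $\Pic(V)=\Z^4$ is trivial, so $\rH^1(H,\Pic(V))=0$. In \eqref{eqn.leray} the $i$th generator of $\Pic(V)$ maps to $\gamma_i=l_i^*\gamma$, where $\gamma$ is the nonzero element of $\rH^2(\F_4,k^\times)\cong\Z/2\Z$. The restriction of $\gamma_i$ to $\ker(l_j)$ is nonzero exactly when $i\ne j$. The $4\times4$ matrix recording this is invertible over $\F_2$, so the $\gamma_i$ are independent in $\rH^2(H,k^\times)\cong(\Z/2\Z)^6$. Hence
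$$
\Br([V/H])\cong \rH^2(H,k^\times)/\langle\gamma_1,\dots,\gamma_4\rangle\cong(\Z/2\Z)^2.
$$

Let $A\subset H$ be a subgroup of order $4$. It has three nonzero elements, while the four subgroups $\ker(l_i)$ meet pairwise in $0$. So some $l_i$ is injective on $A$, and the restriction of $\gamma_i$ generates $\rH^2(A,k^\times)$. By \eqref{eqn.leray} for $A$, every class in $\Br([V/H])$ vanishes in $\Br(k(V)^A)$. The same is true for cyclic $A$, where $\rH^2(A,k^\times)=0$. By Bogomolov's criterion,
$$
\Br_{\mathrm{nr}}(k(X))\cong\Br_{\mathrm{nr}}(k(V)^H)=\Br([V/H])\cong(\Z/2\Z)^2,
$$
and $X$ is not stably rational.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
M. Artin and D. Mumford.
Some elementary examples of unirational varieties which are not rational.
{\em Proc. London Math. Soc. (3)}, 25:75--95, 1972.

\bibitem{BvG}
G. Bini and B. van Geemen.
Geometry and arithmetic of Maschke's Calabi--Yau threefold.
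{\em Commun. Number Theory Phys.}, 5, 2011. arXiv:1110.0106.

\bibitem{Bog}
F. A. Bogomolov.
The Brauer group of quotient spaces by linear group actions.
{\em Izv. Akad. Nauk SSSR Ser. Mat.}, 51(3):485--516, 1987.

\bibitem{BLV}
M. Brion, D. Luna, and Th. Vust.
Espaces homog\`enes sph\'eriques.
{\em Invent. Math.}, 84:617--632, 1986.

\bibitem{CS}
I. Cheltsov and C. Shramov.
Two rational nodal quartic 3-folds.
{\em Q. J. Math.}, 67:573--601, 2016.

\bibitem{CZ}
C. Chin and D.-Q. Zhang.
Rationality of homogeneous varieties.
{\em Trans. Amer. Math. Soc.}, 369:2651--2673, 2017.

\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc.
The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group).
In {\em Algebraic groups and homogeneous spaces}, pages 113--186. Tata Inst. Fund. Res., Mumbai, 2007.

\bibitem{GHS}
T. Graber, J. Harris, and J. Starr.
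Families of rationally connected varieties.
{\em J. Amer. Math. Soc.}, 16:57--67, 2003.

\bibitem{isk79}
V. A. Iskovskikh.
Minimal models of rational surfaces over arbitrary fields.
{\em Izv. Akad. Nauk SSSR Ser. Mat.}, 43(1):19--43, 1979.

\bibitem{isk96}
V. A. Iskovskikh.
Factorization of birational maps of rational surfaces from the viewpoint of Mori theory.
{\em Russian Math. Surveys}, 51(4):585--652, 1996.

\bibitem{KT}
A. Kresch and Yu. Tschinkel.
Unramified Brauer group of quotient spaces by finite groups.
Preprint, 2024.

\bibitem{MZ}
M. Mecchia and B. Zimmermann.
On finite groups acting on homology 4-spheres and finite subgroups of $\mathrm{SO}(5)$.
{\em Topology Appl.}, 158:741--747, 2011.

\bibitem{popovFML}
V. L. Popov.
Rationality and the FML invariant.
{\em J. Ramanujan Math. Soc.}, 28A:409--415, 2013.

\bibitem{popovsplit}
V. L. Popov.
Birational splitting and algebraic group actions.
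{\em Eur. J. Math.}, 2:283--290, 2016.

\bibitem{prok}
Yu. G. Prokhorov.
Fields of invariants of finite linear groups.
In {\em Cohomological and geometric approaches to rationality problems}, volume 282 of {\em Progr. Math.}, pages 245--273. Birkh\"auser, Boston, 2010.

\bibitem{prokconic}
Yu. G. Prokhorov.
The rationality problem for conic bundles.
{\em Russian Math. Surveys}, 73(3):375--456, 2018.

\bibitem{saltman}
D. J. Saltman.
Noether's problem over an algebraically closed field.
{\em Invent. Math.}, 77:71--84, 1984.

\bibitem{vinberg}
\`E. B. Vinberg.
Complexity of actions of reductive groups.
{\em Funct. Anal. Appl.}, 20(1):1--11, 1986.

\end{thebibliography}

\end{document}
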